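\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mip}{\overline{M(1)_p}}
\newcommand{\wt}{{\rm wt}\,}
\newcommand{\Ind}{{\rm Ind}\,}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\n}{\mathfrak n}
\newcommand{\bh}{\mathbf h}
\newcommand{\pf}{\noindent{\em Proof.} }

\begin{document}
\title{Irreducible weak modules for $\mathcal W(2,2p-1)$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge 2$. We prove that every irreducible weak module for the singlet algebra $\mathcal W(2,2p-1)$, graded or not, is the socle of a unique irreducible weak module for the Heisenberg vertex algebra. Every holonomic irreducible Heisenberg module occurs in this way, while an explicit non-holonomic one does not. We also prove that non-Fock holonomic modules remain irreducible after a generic twist, and we find the exceptional twists for modules induced from the first Weyl algebra.
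\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The singlet algebra is one of the basic vertex algebras of logarithmic conformal field theory. It lies between the Virasoro vertex algebra of central charge $c_{p,1}=1-\frac{6(p-1)^2}{p}$ and the free boson:
\begin{center}
$L(c_{p,1},0)\hookrightarrow \mathcal W(2,2p-1)=\mip\hookrightarrow M(1)$, \quad $p\ge2$.
\end{center}
Its graded modules are well understood. Adamovi\'c \cite{A} classified the irreducible ones, and they are the socles of the Fock modules $M(1,\lambda)$. Adamovi\'c and Milas \cite{AM} proved that $\mip$ is simple and that the self-dual Fock module is irreducible. They also constructed a self-extension of this module and used it to obtain logarithmic intertwining operators. The tensor category of finite length graded modules was constructed in \cite{CMY}, and its weight subcategory was identified with a category of quantum group modules in \cite{CLR}.

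Much less is known about weak modules, for which no grading is assumed. The closest earlier result is due to Tanabe \cite{T}. He showed that the irreducible weak $\mip$-modules containing a Virasoro Whittaker vector are the Whittaker modules of $M(1)$. These form a very small part of the picture on the side of $M(1)$, where every irreducible module over every Weyl algebra $A_r$ gives an irreducible weak module. We call such a weak module \emph{holonomic} if the $A_r$-module is. Fock modules, Whittaker modules and all irreducible modules coming from $A_1$ are holonomic.

It is natural to ask whether the socle gives a bijection between all irreducible weak modules of $M(1)$ and those of $\mip$. In this paper we answer this question. Firstly, we prove that every irreducible weak $\mip$-module is the socle of a unique irreducible weak $M(1)$-module (cf. Theorem \ref{socle}). Secondly, we prove that every holonomic irreducible $M(1)$-module has an irreducible socle, so that the bijection holds for holonomic modules (cf. Theorem \ref{hol}). Then we show that it fails in general: for every $p$ there is an irreducible weak $M(1)$-module with no irreducible $\mip$-submodule (cf. Theorem \ref{nosocle}). Furthermore, we extend the irreducibility theorems of \cite{AM} and \cite{T} to generic twists of all non-Fock holonomic irreducible modules (cf. Theorem \ref{generic}), with an exact criterion for $r=1$ (cf. Theorem \ref{rankone}). Finally, all extensions between the localized modules that occur here are shown to come from $M(1)$ (cf. Corollary \ref{ext}).

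Several of our tools have known origins. Lemma \ref{vir} is a variant of the argument of Mazorchuk and Zhao \cite{MZ} for the Virasoro algebra. Lemma \ref{basis} is a form of the free field description of irregular Virasoro vectors (see \cite{GT} and \cite[Proposition 2.1]{I}). Section 5 uses Bernstein's functional equation \cite{Be}, and the example in Section 7 is built from a non-holonomic module of the type found by Stafford \cite{S} and Coutinho \cite{Co}.

\section{Weak modules for $M(1)$ and $\mip$}

\subsection{The vertex operator algebra $\mip$}
Let $[h(m),h(n)]=m\delta_{m+n,0}$, and put
$$\lambda_p=\frac{p-1}{\sqrt{2p}},\qquad \gamma=-\sqrt{2/p},\qquad \Delta=2p-1.$$
The conformal vector $\omega=\frac12h(-1)^2{\bf 1}+\lambda_ph(-2){\bf 1}$ of $M(1)$ has modes
\begin{equation}\label{ff}
L(n)=\tfrac12\sum_{i\in\Z}:\!h(i)h(n-i)\!:-\,\lambda_p(n+1)h(n),
\end{equation}
and $M(1,\lambda)$ has lowest weight $h_\lambda=\frac12\lambda^2-\lambda_p\lambda$. The singlet algebra is the kernel of the screening operator $e^\gamma_0:M(1)\to M(1,\gamma)$. We write $V=\mip$, and we use the following known facts.

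\begin{theorem}\label{known}
{\rm (i)} \cite{A} As a Virasoro module, $V\cong\bigoplus_{n\ge0}L(c_{p,1},n^2p+np-n)$. It is strongly generated by $\omega$ and a primary vector $H$ of weight $\Delta$, in which $h(-1)^\Delta{\bf 1}$ may be taken to have coefficient $1$. Zhu's algebra $A(V)$ is commutative and finite over $\C[\omega]$.

{\rm (ii)} \cite{AM} $V$ is simple.

{\rm (iii)} \cite{A}, \cite[Section 1.2]{CMY} Each $M(1,\lambda)$ has finite length and irreducible socle. These socles are pairwise non-isomorphic and exhaust the irreducible $\mathbb N$-gradable $V$-modules. If $n\ge1$, $1\le k\le p-1$ and $\lambda=(1-n)\sqrt{p/2}+(1-k)\gamma/2$, then $M(1,\lambda)$ has an irreducible quotient of lowest weight $h_{\lambda+k\gamma}$.
\end{theorem}

From now on all modules are weak modules. For homogeneous $u$ we write $Y(u,z)=\sum u(m)z^{-m-\wt u}$. The singular vector $(L(-1)^3-4pL(-2)L(-1)+2p\Delta L(-3))H$ is zero in $V$. Hence on every module the field $\Phi(z)=H(z)$ satisfies
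\begin{gather}
[L(n),\Phi(m)]=((\Delta-1)n-m)\Phi(m+n),\label{prim}\\
\Phi'''(z)-4p:\!L(z)\Phi'(z)\!:+\,2p\Delta:\!L'(z)\Phi(z)\!:\;=0.\label{ode}
\end{gather}

\subsection{The order of a module}
Let $Z$ be a $V$-module. For $K\ge0$ set
$$Z_K=\{v\in Z: L(n)v=0\ \text{for } n>K\}.$$
This space is stable under $L(n)$, $n\ge0$. For $n\ge1$ and $u\in\{\omega,H\}$ we have
\begin{equation}\label{binom}
L(n)^ku(m)v=\sum_i\tbinom ki\big(({\rm ad}\,L(n))^iu(m)\big)L(n)^{k-i}v,
\end{equation}
and for large $i$ the operator $({\rm ad}\,L(n))^iu(m)$ is a multiple of $u(m+in)$. It follows that the vectors killed by a power of $L(n)$ form a $V$-submodule.

The \emph{order} of $Z$ is the least $K\ge0$ such that every $L(n)$, $n>K$, is locally nilpotent. A module generated by $Z_K$ has order at most $K$. An irreducible module therefore has a finite order $K$, and if $K\ge1$ then $L(K)$ is injective on it.

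Suppose that $Z$ has order at most $K$. By the PBW theorem and Lie's theorem, each vector generates a finite-dimensional space on which the $L(n)$, $n>K$, act by strictly triangular matrices. So each vector is killed by all products $L(K+i_1)\cdots L(K+i_l)$ with $i_j\ge1$ and $\sum i_j$ large. In particular, every nonzero Virasoro submodule meets $Z_K$ nontrivially.

\begin{lemma}\label{top}
Let $r\ge0$ and $v\in Z_{2r}$, and assume that $H(m)v=0$ for $m>\Delta r$. Then $u(m)v=0$ for all homogeneous $u$ and all $m>r\,\wt u$. If $r\ge1$ and $u,u'$ have positive weights $d,d'$, then
$$(u_{-1}u')(rd+rd')v=u'(rd')u(rd)v.$$
\end{lemma}
\pf We use induction on the weight. By strong generation, and since $(L(-1)u)(m)$ is a multiple of $u(m)$, it suffices to consider
$$(u_{-1}u')(m)v=\sum_{n\le-d}u(n)u'(m-n)v+\sum_{-d<n\le rd}u'(m-n)u(n)v.$$
Let $m\ge r(d+d')$, with strict inequality if $r=0$. The first sum vanishes. The commutator $[u(n),u'(m-n)]$ is a combination of $m$-th modes of vectors of weight less than $d+d'$, so it kills $v$. Hence a term of the second sum vanishes unless $m-n\le rd'$, that is, unless $m=r(d+d')$ and $n=rd$. \qed

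\subsection{Heisenberg modules}
Let $A_r$ be the Weyl algebra generated by $h(\pm1),\dots,h(\pm r)$. For an $A_r[h(0)]$-module $N$ we form the $M(1)$-module
$$\Ind N=\C[h(-n):n>r]\otimes N,\qquad h(n)N=0\ \text{ for } n>r.$$
Let $W$ be an irreducible $M(1)$-module. Its \emph{rank} is the least $r\ge0$ for which $N=\{w: h(n)w=0,\ n>r\}$ is nonzero. It is standard that $W=\Ind N$, that $h(0)$ acts by a scalar, and that $N$ is irreducible over $A_r$. Conversely, $\Ind N$ is irreducible whenever $N$ is. We call $W$ \emph{holonomic} if $N$ is holonomic.

The modules of rank $0$ are the Fock modules. For $r\ge1$ we write
$$x=h(r),\qquad h(-r)=-r\partial,\qquad D_r=A_r[x^{-1}][h(0)],$$
where $\partial=\partial/\partial x$. If $W$ has rank $r$, then $x$ is injective on $N$, and $N[x^{-1}]$ is an irreducible $D_r$-module.

\section{Induced Virasoro modules}

For a partition $J=(j_1,\dots,j_l)$ put $L(-J)=L(-j_1)\cdots L(-j_l)$. Let $|J|$ be its size and $\ell(J)=l$ its length.

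Fix $r\ge1$. Formula (\ref{ff}), restricted to the modes $h(i)$ with $|i|\le r$, defines elements $L(n)\in D_r$ for $n\ge0$. We filter $\Ind D_r$ by giving $h(i)$ degree $r-i$ and $x^{\pm1}$ degree $0$. Then
$$\gr\Ind D_r=\C[x^{\pm1},h_i:i<r].$$
Put $h_r=x$ and $\bh=\sum_{i\le r}h_it^{-i}$, and write $\frac12\bh^2=\sum l_mt^{-m}$.

\begin{lemma}\label{basis}
{\rm (i)} The $l_m$, $m<2r$, are free generators of $\gr\Ind D_r$ over $\C[x^{\pm1}]$. For every $D_r$-module $N$, the Virasoro module $\Ind N=\bigoplus_JL(-J)N$ is induced from $N$.

{\rm (ii)} $D_r$ is generated by $L(0),\dots,L(2r)$ and $x^{\pm1}$. Defining relations are the Virasoro relations, with $L(n)=0$ for $n>2r$, together with
$$x^2=2L(2r),\qquad [L(0),x]=-rx,\qquad [L(n),x]=0\quad(n\ge1).$$

{\rm (iii)} There are $a_{n,J}\in D_r$ such that $H(-n)v=\sum_JL(-J)a_{n,J}v$ for all $N$ and $v\in N$. Each term has degree at most $\Delta r+n$. The sum of the symbols in this degree is the coefficient of $t^n$ in $\bh^\Delta$.
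\end{lemma}
\pf For $i\le r$ the operator $h(i)$ induces multiplication by $h_i$. For $i>r$ it has degree $-r-i$, which is less than $r-i$. So $L(m)$ has degree at most $2r-m$ and induces multiplication by $l_m$. Likewise $H(-n)$ has degree at most $\Delta r+n$ and induces multiplication by the coefficient of $t^n$ in $\bh^\Delta$.

For $m<2r$, the element $l_m-xh_{m-r}$ is a polynomial in the $h_i$ with $i>m-r$. Thus the $l_m$ are free generators, and the vectors
$$L(-J)L(0)^{k_0}\cdots L(2r-1)^{k_{2r-1}}x^k$$
form a basis of $\Ind D_r$ compatible with the filtration. Since $\Ind N=\Ind D_r\otimes_{D_r}N$, this gives (i) and (iii). The relations in (ii) hold in $D_r$, and the algebra they define is spanned by the above monomials with $J=\emptyset$. This proves (ii). \qed

\begin{lemma}\label{vir}
Let $Z$ be a $V$-module, $K\ge1$, and $N\subset Z_K$ a subspace stable under $L(n)$, $n\ge0$. Assume that $L(K)$ is injective on $N$.

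{\rm (i)} $U(Vir)N$ is induced from $N$, and its intersection with $Z_K$ is $N$. The operator $L(K)$ is injective on it, and is bijective if it is bijective on $N$.

{\rm (ii)} If $Z$ has order at most $K$ and $N=Z_K$, then each $w\in Z$ satisfies $L(K)^kw\in U(Vir)N$ for large $k$.
\end{lemma}
\pf Let $G_d=\sum_{|J|\le d}L(-J)N$. Take $i\ge0$ and $v\in N$, and commute $L(K+i)$ to the right in $L(K+i)L(-J)v$. We get a sum, over subsets $S$ of the parts of $J$, of terms
$$c_S\,L(-(J\setminus S))L(K+i-|S|)v,$$
together with central terms for $|S|=K+i$. The terms with $|S|<i$ vanish. Those with $|S|>i$ lie in $G_{|J|-i-1}$, and those with $|S|=i$ have $c_S>0$.

Consequently $L(K+i)G_d\subset G_{d-i}$, and $L(K)$ acts on $G_d/G_{d-1}$ through its action on $N$. Moreover, for $L^+_I=L(K+i_1)\cdots L(K+i_l)$ and $|I|=|J|$ we have
\begin{equation}\label{tri}
L^+_IL(-J)v=c_{IJ}L(K)^{\ell(I)}v,
\end{equation}
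where $c_{II}>0$ and $c_{IJ}=0$ unless $J$ refines $I$. So the matrix $(c_{IJ})$ is invertible. If $\sum_{|J|\le d}L(-J)v_J$ lies in $Z_K$ and $d\ge1$, then (\ref{tri}) forces $v_J=0$ for $|J|=d$. This proves (i).

For (ii), let $F_d$ be the space of vectors killed by all products $L(K+i_1)\cdots L(K+i_l)$ with $i_j\ge1$ and $\sum i_j>d$. These spaces exhaust $Z$, and $F_0=N$. Let $w\in F_d$ with $d\ge1$. For $|I|=d$ the vector $L^+_Iw$ lies in $N$ and does not depend on the order of the factors. Also $L_I^+L(K)w=L(K)L^+_Iw$. Choose $v_J\in N$, $|J|=d$, with
$$\sum_Jc_{IJ}v_J=L(K)^{d-\ell(I)}L^+_Iw.$$
Then $L(K)^dw-\sum_JL(-J)v_J\in F_{d-1}$, and we conclude by induction. \qed

\medskip
In particular, if $N\neq0$ is a $D_r$-module, then $\Ind N$ has order $2r$, the operator $L(2r)$ is bijective on it, and $(\Ind N)_{2r}=N$. On $N$ we have $H(\Delta r)=x^\Delta$.

\section{$\mip$-modules of order zero}

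For a $V$-module $Z$ put
$$\n Z=\sum_{n>0}L(-n)Z,\qquad Z_-=\n Z+\sum_{n>0}H(-n)Z.$$
The next result is needed for modules which are neither finitely generated nor graded.

\begin{proposition}\label{zero}
Let $Z\ne0$ have order $0$. Then $Z\ne Z_-$. If $Z$ is irreducible, it is $\mathbb N$-gradable.
\end{proposition}
\pf Let $\Sigma$ be the set of products of factors $L(0)-\kappa$ with $\kappa$ real and $\kappa\ge-\frac{(p-1)^2}{4p}$. It is stable under $L(0)\mapsto L(0)-n$ for $n\ge0$. Call a vector \emph{torsion} if an element of $\Sigma$ kills it. Let $S_d(h)$ be the Shapovalov matrix at level $d$. By the Kac determinant formula, $\det S_d(L(0))$ lies in $\Sigma$ up to a nonzero scalar. We make three observations.

(a) \emph{For each $w\in Z$ there is $g\in\Sigma$ with $gw\in\sum_JL(-J)Z_0$.} Suppose that $w$ is killed by the monomials in positive modes of degree greater than $d\ge1$. Let $L(I)$, $|I|=d$, be the ordered monomials of degree $d$, and put $w_J=\sum_I{\rm adj}\,S_d(L(0))_{JI}L(I)w\in Z_0$. Then
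$$\det S_d(L(0)-d)\,w-\sum_JL(-J)w_J$$
is killed by all monomials of degree at least $d$. Now use induction on $d$.

(b) \emph{Every $v\in Z_0\cap\n Z$ is torsion.} By (a) we have $gv=\sum_{1\le|J|\le d}L(-J)w_J$ with $g\in\Sigma$ and $w_J\in Z_0$. Applying the $L(I)$ shows that $\det S_d(L(0))w_J=0$ for $|J|=d$. So multiplication by $\det S_d(L(0)-d)$ lowers $d$, and we iterate.

(c) \emph{For $w\in Z_0$ and $m\ne0$ we have}
$$\Big(L(0)-\frac{(m-p)^2-(p-1)^2}{4p}\Big)H(m)w\in\n Z.$$
Indeed, $H(z)L(-1)w\equiv-H'(z)w$ modulo $\n Z$. Hence (\ref{ode}) applied to $w$ gives $mH(m)\big(4pL(0)-(m+1)(m+\Delta)\big)w\equiv0$.

Suppose first that $Z_0$ is torsion. By (a), $Z$ is a sum of generalized $L(0)$-eigenspaces whose eigenvalues are real and bounded below. Choose a nonzero vector whose eigenvalue is lowest in its coset modulo $\Z$. It is not in $Z_-$, and it is killed by all positive modes.

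Suppose now that $v\in Z_0$ is not torsion. By (a), (c) and (\ref{prim}), every vector of $Z_-$ is mapped into $\n Z$ by an element of $\Sigma$. So $v\notin Z_-$ by (b). If $m>0$ is maximal with $H(m)v\ne0$, then $H(m)v\in Z_0$, and this vector is torsion by (b) and (c). Hence $H(m)gv=0$ for some $g\in\Sigma$, and we replace $v$ by $gv$. After finitely many steps $v$ is killed by all $L(n)$ and $H(n)$ with $n>0$.

In both cases $Z\ne Z_-$, and by Lemma \ref{top} there is $v\ne0$ killed by all positive modes of $V$. Let $Z$ be irreducible. By strong generation $Z=A(V)v+Z_-$, so $Z/Z_-$ is a nonzero finitely generated $\C[L(0)]$-module. Choose $c\in\C$ such that $L(0)-c$ is not surjective on it. If $(L(0)-c)v$ were nonzero, we would also have $Z=(L(0)-c)A(V)v+Z_-$, a contradiction. Thus $L(0)v=cv$, and $Z$ is $\mathbb N$-gradable. \qed

\section{A realization of irreducible weak $\mip$-modules}

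\begin{lemma}\label{lead}
Let $Z,Z'$ be $V$-modules, and let $\Phi(z)=\sum\Phi(m)z^{-m-\Delta}:Z\to Z'((z))$ satisfy {\rm(\ref{prim})} and {\rm(\ref{ode})}. Let $K\ge1$, and assume that $L(K)$ is injective on $Z'$. If $v\in Z_K$ and $m$ is maximal with $\Phi(m)v\ne0$, then $2m=\Delta K$.
\end{lemma}
\pf By (\ref{prim}), $\Phi(z)L(n)v$ has a pole of order at most $m+\Delta$ for $n\ge0$, and at most $m+\Delta+1$ for $n=-1$. Apply (\ref{ode}) to $v$. Only $L(K)$ contributes to the coefficient of $z^{-m-\Delta-K-3}$, which equals
$$\big(4p(m+\Delta)-2p\Delta(K+2)\big)L(K)\Phi(m)v=2p(2m-\Delta K)L(K)\Phi(m)v.$$
This coefficient must vanish. \qed

\begin{theorem}\label{embed}
Let $Z\ne0$ be a $V$-module of order $K\ge1$ on which $L(K)$ is injective. Then $K=2r$ is even, and $N=Z_K[L(K)^{-1}]$ is a $D_r$-module with
$$x=H(\Delta r)(2L(2r))^{1-p}.$$
The inclusion $Z_K\subset N$ extends to an embedding of $V$-modules $Z\to\Ind N$.
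\end{theorem}
\pf Let $0\ne v\in Z_K$. Since $V$ is simple, $H(z)v\ne0$ (see \cite[Section 4.5]{LL}). By Lemma \ref{lead}, $K=2r$ and $H(m)v=0$ for $m>\Delta r$. By (\ref{prim}), the operator $H(\Delta r)$ preserves $Z_K$ and commutes there with $L(n)$, $n\ge1$.

Next we compute its square. By Theorem \ref{known}(i), the weight $2\Delta$ subspace of $V$ lies in $U(Vir){\bf 1}\oplus U(Vir)H$. As $\Delta$ is odd, this subspace is spanned modulo $C_2(V)$ by $L(-2)^\Delta{\bf 1}$. Comparing coefficients of $h(-1)^{2\Delta}{\bf 1}$ gives
$$H_{-1}H\equiv(2L(-2))^\Delta{\bf 1}\pmod{C_2(V)}.$$
By Lemma \ref{top}, the mode $u(r\,\wt u)$ of a homogeneous $u\in C_2(V)$ is zero on $Z_K$. The same lemma now gives $H(\Delta r)^2=(2L(2r))^\Delta$ on $Z_K$.

The operator $L(K)$ on $Z_K$ commutes with $H(\Delta r)$ and with $L(n)$, $n\ge1$, and $[L(0),L(K)]=-KL(K)$. So all these operators extend to $N$. The relations of Lemma \ref{basis}(ii) hold, so $N$ is a $D_r$-module, and $x^\Delta=H(\Delta r)$.

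By Lemma \ref{vir}(i) we get a Virasoro embedding $j:U(Vir)Z_K\to\Ind N$. By Lemma \ref{vir}(ii) we can extend it to an injective map on $Z$ by
$$j(w)=L(K)^{-k}j(L(K)^kw),\qquad k\gg0.$$
Apply (\ref{binom}), with $n=K$ and $u=\omega$, to $w$ and to $j(w)$. Only boundedly many $i$ contribute as $k$ grows, so for large $k$ the two right-hand sides correspond under $j$. Hence $j$ commutes with every $L(m)$.

The field $\Phi(z)=H(z)j-jH(z)$ therefore satisfies (\ref{prim}) and (\ref{ode}). On $Z_K$ we have $\Phi(\Delta r)=x^\Delta-H(\Delta r)=0$. So $\Phi(z)$ kills $Z_K$ by Lemma \ref{lead}, and it kills $U(Vir)Z_K$ by (\ref{prim}). Suppose that $w\in Z$ and that $m$ is maximal with $\Phi(m)w\ne0$. Then $\Phi(m)L(K)^kw=L(K)^k\Phi(m)w\ne0$ for all $k$, which contradicts Lemma \ref{vir}(ii). Thus $\Phi=0$, and $j$ is a $V$-homomorphism. \qed

\begin{corollary}\label{ext}
For $r\ge1$, the functor ${\rm Ind}$ is an equivalence from $D_r$-modules to the $V$-modules of order at most $2r$ on which $L(2r)$ is bijective. Moreover,
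$${\rm Ext}^1_V(\Ind N,\Ind N')\cong{\rm Ext}^1_{D_r}(N,N').$$
\end{corollary}
\pf If $L(2r)$ is bijective on $Z$, then the image of $j$ contains $N$, so $j$ is onto. A $V$-homomorphism $\Ind N\to\Ind N'$ is determined by its restriction $N\to N'$. This restriction commutes with $x^\Delta$ and with $L(n)$, $n\ge0$, so it is $D_r$-linear. Finally, the class of $V$-modules in the statement is closed under extensions. \qed

\begin{remark}\rm
If $N$ is irreducible, letting $h(0)$ act by a Jordan block on $N\oplus N$ gives a non-split self-extension of $\Ind N$ over $V$. This is the construction used in \cite{AM} for the self-dual Fock module.
\end{remark}

\begin{lemma}\label{tors}
Let $N$ be an irreducible $D_r$-module and $X\ne0$ a $V$-submodule of $\Ind N$. For each $v\in N$ we have $x^{2k}v\in X$ for all large $k$. In particular, $(\Ind N)/X$ has order less than $2r$.
\end{lemma}
\pf The space $X\cap N$ is nonzero and stable under $x^2$, $x^\Delta$ and $L(n)$, $n\ge0$. So $\bigcup_kx^{-2k}(X\cap N)$ is a nonzero $D_r$-submodule of $N$, and it equals $N$. The last claim follows because $N$ generates $\Ind N$ and $x^2=2L(2r)$ on $N$. \qed

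\begin{theorem}\label{socle}
Every irreducible weak $\mip$-module $X$ embeds in an irreducible weak $M(1)$-module $W$. The module $W$ is unique up to isomorphism, and $X$ is its socle.
\end{theorem}
\pf An irreducible $M(1)$-module $\Ind N_0$ of rank $r\ge1$ embeds in $\Ind N_0[x^{-1}]$, so all its nonzero $V$-submodules have order $2r$. If $X$ has order $0$, the theorem therefore follows from Proposition \ref{zero} and Theorem \ref{known}(iii).

Let $X$ have positive order. By Theorem \ref{embed} the order is even, say $2r$, and $X\subset\Ind N$ with $N=X_{2r}[L(2r)^{-1}]$. A nonzero $V$-submodule of $\Ind N$ meets $N$. Hence it meets $X_{2r}$, and so it contains $X$. The $M(1)$-submodule $W$ generated by $X$ is thus contained in every nonzero $M(1)$-submodule of $\Ind N$. So $W$ is irreducible and has socle $X$.

Suppose that $X$ also embeds in an irreducible module $W'=\Ind N_0$. Then $W'$ has rank $r$. By Lemma \ref{tors}, $N_0[x^{-1}]=X_{2r}[L(2r)^{-1}]=N$ as $D_r$-modules. Therefore $W'$ is the $M(1)$-submodule of $\Ind N$ generated by $X$, and $W'\cong W$. \qed

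\section{Irreducibility of holonomic modules}

Fix $r\ge1$ and $\lambda\in\C$, and let $D=D_r/(h(0)-\lambda)=A_r[x^{-1}]$. For a $D$-module $N$ and $s\in\C$, let $x^sN$ be the twist of $N$ by the automorphism $\partial\mapsto\partial+s/x$. We use two standard facts (cf. \cite{Be}, \cite{Bj}, \cite{HTT}). Holonomicity is preserved by exterior products, localization, and inverse and direct images. Also, for every element $m$ of a holonomic module on which $x$ is invertible, there are a polynomial $b\ne0$ and a differential operator $P(s)$, polynomial in $s$ and regular at $x=0$, such that
\begin{equation}\label{bf}
b(s)x^sm=P(s)x^{s+1}m.
\end{equation}

We first attach a bimodule to each $0\le R<r$. For $R\ge1$ let $B_R=A_R[h'(0)]$, whose generators we denote by $h'(i)$, $|i|\le R$. For $j\ge0$ let $\ell_j\in B_R$ be the expression (\ref{ff}) for $L(-j)$, restricted to these modes. For $R=0$ let $B_0=\C$ and $\ell_j=0$, $j\ge1$. Put $\ell_J=\ell_{j_1}\cdots\ell_{j_l}$. Let $\mathcal K_R$ be the $(B_R,D)$-bimodule with one generator $\kappa$ and relations
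\begin{equation}\label{rel}
\sum_J\ell_J\,\kappa\,a_{n,J}=0\quad(n>\Delta R),\qquad\quad \ell_0\kappa=\kappa L(0)\quad(\text{if }R\ge1).
\end{equation}

\begin{lemma}\label{K}
$\mathcal K_R$ is holonomic over $A_R\otimes D^{op}$.
\end{lemma}
\pf Filter $D$ as in Section 2, and give $h'(i)$ degree $r-i>0$. A point in the support of $\gr\mathcal K_R$ consists of numbers $h_i$ ($|i|\le r$) and $h'_i$ ($|i|\le R$), with $h_r\ne0$ and $h_0=0$. For $R=0$ we set $h'_0=0$. Put $\bh'=\sum h'_it^{-i}$.

By Lemma \ref{basis}(i), the $h_i$ extend uniquely to a series $\bh=\sum_{i\le r}h_it^{-i}$ such that $\bh^2$ and $\bh'^2$ have the same coefficients at all positive powers of $t$. In particular, $\bh^2$ is a Laurent polynomial. By Lemma \ref{basis}(iii), the symbols of the relations (\ref{rel}) say that $\bh^\Delta$ is a Laurent polynomial and that $\bh^2-\bh'^2$ has no constant term. So $\bh=\bh^\Delta/(\bh^2)^{p-1}$ is a rational function whose square is a Laurent polynomial. Hence $\bh$ is itself a Laurent polynomial, and $\bh^2-\bh'^2\in t^{-1}\C[t^{-1}]$.

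Let $j\le R$ be the degree of $\bh$ in $t$ if this is positive, and let $j=0$ otherwise. If $j\ge1$, factoring $\bh^2-\bh'^2$ shows that $h'_i=\pm h_i$ for all $i\le j$, with a common sign. If $j=0$, it gives $h'_i=0$ for $i\le0$. In both cases $h'_0=0$, and the point is determined up to a sign by the $r+R$ numbers
$$h_i\quad(-j\le i\le r,\ i\ne0),\qquad h'_i\quad(j<i\le R).$$
Thus $\gr\mathcal K_R$ is finitely generated over $\gr(A_R\otimes D^{op})$, and its support has dimension at most $r+R$. This graded ring is commutative and regular of dimension $2(r+R)$. The codimension of the support equals the grade of the module \cite[Chapter 2]{Bj}, so it does not depend on the choice of such a filtration. Hence $\mathcal K_R$ is holonomic. \qed

\begin{lemma}\label{phi}
Let $N$ be an irreducible $D$-module such that $\Ind N$ is reducible over $V$. Then there are $R<r$, a $B_R$-module $E$ and a nonzero linear map $\varphi:N\to E$ with the following properties. The relations {\rm(\ref{rel})} hold for $\varphi$ in the bimodule ${\rm Hom}_\C(N,E)$, and for each $v\in N$ we have $\varphi(x^jv)=0$ for large $j$.
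\end{lemma}
\pf By Lemma \ref{tors} there is a surjection $f:\Ind N\to Z\ne0$, where $Z$ has order $K<2r$. If $K=0$, take $R=0$ and let $\pi:Z\to E=Z/Z_-$ be the projection. Then $\pi f\ne0$ by Proposition \ref{zero}.

If $K\ge1$, divide $Z$ by its $L(K)$-torsion and apply Theorem \ref{embed}. Then $K=2R$, and we may replace $f$ by a nonzero $V$-homomorphism $\Ind N\to\Ind E$, where $E$ is a $D_R$-module. Let $\pi:\Ind E\to E$ be the projection with kernel $\sum_{m>R}h(-m)\Ind E$. The image of $f$ meets $E$, so $\pi f\ne0$. Normal ordering shows that $\pi L(-j)=\ell_j\pi$ for $j\ge0$. It also shows that $\pi H(-n)=0$ for $n>\Delta R$, since each monomial in $H(-n)$ then has a factor $h(-m)$ with $m>R$.

In both cases let $\varphi$ be the restriction of $\pi f$ to $N$. By Lemma \ref{basis}, it is nonzero and satisfies (\ref{rel}). Finally $f(x^{2k}v)=(2L(2r))^kf(v)=0$ for large $k$, and the same holds for $xv$ in place of $v$. \qed

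\begin{theorem}\label{generic}
Let $N$ be an irreducible holonomic $D$-module. There is a finite set $S\subset\C$ such that $\Ind(x^sN)$ is an irreducible $\mip$-module for all $s\notin S+\Z$.
\end{theorem}
\pf Let $D'\subset D$ be generated by $x^{\pm1}$ and the $h(i)$ with $0<|i|<r$. For $R<r$ put $\mathcal M_R=\mathcal K_R\otimes_{D'}N$. This is a module over $A_R\otimes\C[x^{\pm1}]\langle\partial\rangle$, with
$$\partial(\kappa'\otimes v)=\kappa'\otimes\partial v-\kappa'\partial\otimes v.$$
It arises from the exterior product of $\mathcal K_R$ and $N$ in two steps: restriction to the diagonal in the variables $h(1),\dots,h(r)$, and direct image along $h(1),\dots,h(r-1)$. So it is holonomic by Lemma \ref{K}. Choose finitely many generators $m_i$ of each $\mathcal M_R$, and let $S$ be the set of roots of their polynomials $b$ in (\ref{bf}).

Suppose that $s\notin S+\Z$ and that $\Ind(x^sN)$ is reducible. Apply Lemma \ref{phi} to $x^sN$. For $\kappa'\in\mathcal K_R$ let $\varphi_{\kappa'}$ be its image under the bimodule map $\kappa\mapsto\varphi$. We get a nonzero $A_R$-linear map
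$$\psi:x^s\mathcal M_R\to E,\qquad x^s(\kappa'\otimes v)\mapsto\varphi_{\kappa'}(x^sv),$$
with $\psi\partial=0$. For $a\in D$ the element $x^{-j}ax^j$ is polynomial in $j$. Hence for each $m\in x^s\mathcal M_R$ we have $\psi(x^jm)=0$ for large $j$.

The elements $m$ with $\psi(x^jm)=0$ for all $j\ge0$ form a subspace stable under $A_R$, $x$ and $\partial$. It contains $x^{s+j}m_i$ for large $j$, hence for all $j\in\Z$ by (\ref{bf}). So it is all of $x^s\mathcal M_R$. This gives $\psi=0$, a contradiction. \qed

\begin{remark}\rm
For a Whittaker module of $M(1)$ we have $x^sN\cong N$ for all $s$. So Theorem \ref{generic} contains the irreducibility of these modules, proved in \cite{T}.
\end{remark}

\begin{theorem}\label{hol}
Every holonomic irreducible weak $M(1)$-module $W$ has an irreducible $\mip$-socle. The map $W\mapsto{\rm soc}\,W$ is injective on isomorphism classes.
\end{theorem}
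\pf By Theorems \ref{known}(iii) and \ref{socle}, it suffices to find an irreducible submodule when $W=\Ind N_0$ has rank $r\ge1$. Put $N=N_0[x^{-1}]$ and fix $0\ne v\in N$.

Identify each $\Ind(x^sN)$ with the vector space $\Ind N$. Then each vector $u(m)x^2v$, $u\in V$, depends polynomially on $s$. These vectors span the submodule generated by $x^2v$ (cf. \cite[Section 4.5]{LL}). By Theorem \ref{generic}, their span contains $v$ for uncountably many $s$. Since $V$ has countable dimension, some fixed finite set of them has $v$ in its span for infinitely many $s$. By linear algebra over $\C(s)$, the same is true for all but finitely many $s$.

For $s=2k$, multiplication by $x^{2k}$ is an isomorphism $\Ind(x^sN)\to\Ind N$. So there is $k_0$ such that, in $\Ind N$,
$$x^{2k}v\in V\cdot x^{2k+2}v\qquad\text{for all }k\ge k_0.$$
By Lemma \ref{tors}, every nonzero $V$-submodule of $\Ind N$ now contains $x^{2k_0}v$. Hence $V\cdot x^{2k_0}v$ is irreducible and lies in $W$. \qed

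\section{Modules of rank one}

Let $r=1$, and let $N$ be a $D_1$-module with $h(0)=\lambda$. On $N$ we have $L(0)=h_\lambda-\partial x$. By Lemma \ref{basis}(i) and homogeneity, for homogeneous $u\in V$ and $n\in\Z$ there is a polynomial $G_{u,n}(T,\lambda)$, independent of $N$, such that
\begin{equation}\label{G}
u(n)v\equiv G_{u,n}(L(0),\lambda)\,x^nv\pmod{\n\,\Ind N}\qquad(v\in N).
\end{equation}

\begin{lemma}\label{roots}
The polynomial $G(T,\lambda)=\prod_{k=0}^{p-1}(T-h_{\lambda+k\gamma})$ divides $G_{u,n}$ for all $n<0$. Moreover, $G_{H,-1}$ is a nonzero constant multiple of $G$.
\end{lemma}
\pf Fix $0\le k\le p-1$. For infinitely many $\lambda$, the module $M(1,\lambda)$ has a quotient of lowest weight $h_{\lambda+k\gamma}$. This is trivial for $k=0$, and is Theorem \ref{known}(iii) otherwise. A nonzero functional on the lowest weight space of the quotient gives a functional $\psi$ on the graded completion of $M(1,\lambda)$. It kills the image of every $u(n)$ with $n<0$, and $\psi L(0)=h_{\lambda+k\gamma}\psi$.

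The completion contains the dense subspace $M(1,\lambda)e^{h(-1)}=\Ind N$, where $N=\C[h(-1)]e^{h(-1)}$ is a $D_1$-module. So $\psi$ is nonzero on $\Ind N$, and hence on $N$. Now (\ref{G}) gives $G_{u,n}(h_{\lambda+k\gamma},\lambda)=0$. This holds for infinitely many $\lambda$, hence identically, which proves the divisibility.

Give $T$ degree $2$ and $\lambda$ degree $1$. By Lemma \ref{basis}(iii), $G_{H,-1}$ has degree at most $2p$, which is the degree of $G$. Its coefficient of $T^p$ is read off from the coefficient of $t$ in $(x^2t^{-2}+2T)^{\Delta/2}$. It equals $2^p\binom{p-1/2}{p}\ne0$. \qed

\medskip
Put $d_k=h_{\lambda+k\gamma}-h_\lambda=k\gamma\lambda+k+k(k-1)/p$.

\begin{theorem}\label{rankone}
Let $N$ be an irreducible $D_1$-module with $h(0)=\lambda$. Then $\Ind N$ is an irreducible $\mip$-module if and only if
$${\rm Hom}_{A_1}\big(N,\;x^{-d_k}\C((x))\big)=0\qquad\text{for }k=0,1,\dots,p-1.$$
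\end{theorem}
\pf The formula $v\mapsto\sum_{j\in\Z}\varphi(x^jv)x^{-d_k-j-1}$ identifies this Hom space with the space of functionals $\varphi$ on $N$ such that
\begin{equation}\label{fun}
\varphi L(0)=h_{\lambda+k\gamma}\varphi,\qquad \varphi(x^jv)=0\ \text{ for each $v$ and large } j.
\end{equation}

Suppose that $\Ind N$ has a nonzero proper quotient $Z$. By Lemma \ref{tors} its order is less than $2$. Orders are even by Theorem \ref{embed}, so $Z$ has order $0$. By Proposition \ref{zero}, $Z/Z_-$ is a nonzero quotient of $N$, and by Lemma \ref{roots} it is killed by $G(L(0),\lambda)$. So some $L(0)-h_{\lambda+k\gamma}$ has a nonzero cokernel on it. A nonzero functional on this cokernel satisfies (\ref{fun}).

Conversely, let $\varphi\ne0$ satisfy (\ref{fun}), and extend it by zero on $\n\,\Ind N$. Choose $0\ne v\in N$ with $\varphi(x^nv)=0$ for all $n\ge0$. Then
$$\varphi(u(n)v)=G_{u,n}(h_{\lambda+k\gamma},\lambda)\,\varphi(x^nv)=0$$
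for all $u$ and $n$, where for $n<0$ we use Lemma \ref{roots}. Hence $V\cdot v$ is a nonzero proper submodule. \qed

\begin{remark}\rm
Let $N=x^s\C[x^{\pm1}]$ with $s\notin\Z$. Then $\Ind N$ is an irreducible $M(1)$-module. It is reducible over $\mip$ exactly when $s+d_k\in\Z$ for some $1\le k\le p-1$. So passing to the socle is necessary even for non-Fock modules.
\end{remark}

\section{An irreducible $M(1)$-module with zero socle}

Fix $\lambda\in\C$. Let $\mathcal B$ be the algebra generated by $y,\partial_y,t^{\pm1}$ and $\theta=t\partial_t$. The elements
\begin{equation}\label{emb}
\begin{gathered}
h(1)=y-\gamma t,\qquad h(-1)=-\partial_y-\gamma t^{-1},\qquad h(-2)=-\gamma t^{-2},\\
h(2)=\gamma^{-1}t^2\theta-yt+(\gamma-\lambda)t^2+t^3\partial_y
\end{gathered}
\end{equation}
satisfy the relations of $A_2$, so $A_2\subset\mathcal B$. Put
$$P=\partial_y-y\theta-t^3,\qquad \mathcal N=\mathcal B/\mathcal BP,$$
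and let $v$ be the image of $1$ in $\mathcal N$.

\begin{lemma}\label{staff}
$\mathcal N$ is an irreducible $\mathcal B$-module, and it contains an irreducible $A_2$-submodule $N$.
\end{lemma}
\pf Identify $\mathcal N$ with the algebra generated by $y,t^{\pm1},\theta$. A submodule is then a left ideal $I$ stable under the derivation $\delta(Q)=\partial Q/\partial y+[Q,y\theta+t^3]$. We have $\delta\theta=3t^3$, and $\delta$ acts on $\C[y,t^{\pm1}]$ as $\partial_y-yt\partial_t$.

We claim that a nonzero $\delta$-stable ideal of $\C[y,t^{\pm1}]$ contains $1$. Consider its elements $g=\sum_{k=0}^ng_k(y)t^k$ with $g_0\ne0$ and $n$ minimal. Their coefficients $g_0$, together with $0$, form a $\partial_y$-stable ideal of $\C[y]$, so we may take $g_0=1$. Then $\delta g=0$ by minimality. So $g_k'=kyg_k$, and $g_k=0$ for $k\ge1$.

Let $I\ne0$, and let $d$ be the least degree in $\theta$ of its nonzero elements. The claim, applied to leading coefficients, gives an element $Q=\theta^d+q\theta^{d-1}+\cdots$ of $I$. Then $\delta Q=0$ by minimality. The coefficient $q_3(y)$ of $t^3$ in $q$ therefore satisfies $q_3'-3yq_3+3d=0$. This forces $d=0$, so $\mathcal N$ is irreducible.

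Put $\tau=t^{-1}$, and let $\mathcal C$ be generated by $h(\pm1)$, $\tau$ and $\tau^2h(2)$. Then $\tau\mathcal C=\mathcal C\tau$. By (\ref{emb}) we have $\partial_y\in\mathcal C$ and $y,\theta\in t\mathcal C$. So $\mathcal B=\bigcup_kt^k\mathcal C$ and $P\in-t^3+t^2\mathcal C$. Thus $v\in\tau\mathcal Cv$, which gives $\tau\mathcal Cv=\mathcal Cv$ and hence $\mathcal Cv=\mathcal N$. A nonzero $\mathcal C$-submodule contains some $\tau^kv$, so it contains $\tau^k\mathcal Cv=\mathcal N$. Hence $\mathcal N$ is irreducible over $\mathcal C$.

Let $\mathcal C_0\subset A_2$ be generated by $h(\pm1)$, $\tau^2$ and $\tau^2h(2)$. It is normalized by $\tau$, and $\mathcal C=\mathcal C_0+\mathcal C_0\tau$. So $\mathcal N$ has a maximal $\mathcal C_0$-submodule $M$, and $tM$ is another one. The intersection $M\cap tM$ is stable under $\tau$, hence zero. Therefore $\mathcal N$ has length at most two over $\mathcal C_0$, and so it has finite length over $A_2$. \qed

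\begin{theorem}\label{nosocle}
Let $N$ be as in Lemma \ref{staff}, with $h(0)=\lambda$. Then $W=\Ind N$ is an irreducible weak $M(1)$-module of rank two which has no irreducible $\mip$-submodule.
\end{theorem}
\pf For each $k\ge0$, the equations $(\partial_y-jy)\psi_j=\psi_{j-3}$ can be solved recursively in $\C[[y]]$, starting from $\psi_{-k}=e^{-ky^2/2}$ and $\psi_j=0$ for $j<-k$. Then $P$ kills $\sum\psi_jt^j$. This gives embeddings of $\mathcal B$-modules
$$\iota_k:\mathcal N\to\C[[y]]((t))$$
such that $\iota_k(v)$ has a pole of order exactly $k$. The operator $h(2)=-yt+O(t^2)$ is injective on $\C[[y]]((t))$, so $W$ has rank two.

We turn each $\iota_k$ into a screening operator. Let $N'=\C[[y]][\xi]$ be the $A_2[h(0)]$-module with generators acting as
$$h'(1)=y,\quad h'(-1)=-\partial_y,\quad h'(2)=2\partial_\xi,\quad h'(-2)=\xi,\quad h'(0)=\lambda+\gamma.$$
Then $W'=\Ind N'$ has order at most $2$. Let $A_2$ act on $N'((t))$ by $h(n)=h'(n)-\gamma t^n$. This action preserves the solutions of
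\begin{equation}\label{scr}
t\partial_t\Psi=\gamma\big(h'(-2)t^2+h'(-1)t+\lambda+h(1)t^{-1}+h(2)t^{-2}\big)\Psi.
\end{equation}
We can rewrite this equation as
$$2\partial_\xi\Psi=\big(\gamma^{-1}t^2\theta-yt+(2\gamma-\lambda)t^2+t^3\partial_y-\xi t^4\big)\Psi.$$
The operator on the right raises the order in $t$. So evaluation at $\xi=0$ is a bijection from the solutions onto $\C[[y]]((t))$, and it preserves pole orders. It carries the action of $A_2$ to (\ref{emb}). Thus $\iota_k$ lifts to an $A_2$-map $\Psi_k(t):N\to N'((t))$ with values in the solutions of (\ref{scr}).

Define $\Phi_k(t):W\to W'((t))$ by
$$\Phi_k(t)=\exp\Big(\gamma\sum_{n>2}\frac{h(-n)}nt^n\Big)\,\Psi_k(t)\,\exp\Big(-\gamma\sum_{n>2}\frac{h(n)}nt^{-n}\Big).$$
By construction,
$$[h(n),\Phi_k(t)]=\gamma t^n\Phi_k(t),\qquad \Phi_k'(t)=\gamma:\!h(t)\Phi_k(t)\!:.$$
Extend $\Phi_k(t)$ by zero on $W'$. Then $h(t)$ and $\Phi_k(t)$ are mutually local fields on $W\oplus W'$, and they generate a vertex algebra \cite[Chapter 5]{LL}. In it, the $M(1)$-submodule generated by $\Phi_k$ is a copy of $M(1,\gamma)$, on which the translation operator is $L(-1)$. By skew-symmetry, the zero mode of $\Phi_k$ acts on $M(1)$ as $e^\gamma_0$. Hence $S_k={\rm Res}_t\,\Phi_k(t):W\to W'$ is a $V$-homomorphism.

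Suppose that $X\subset W$ is an irreducible $V$-submodule. It has order $4$, so it does not embed in $W'$. Thus $S_kX=0$ for all $k$. Choose $0\ne w\in X\cap N$. For $n\ge3$ we have
$$\gamma\,{\rm Res}_t\,t^n\Phi_k(t)w=h(n)S_kw-S_kh(n)w=0.$$
So $\iota_k(w)$ has a pole of order at most $3$, for every $k$. But $v=bw$ for some $b\in\mathcal B$, and $b$ raises pole orders by a bounded amount. This contradicts the fact that $\iota_k(v)$ has a pole of order $k$. \qed

\section{Conclusion and future work}

Theorem \ref{socle} gives an injection from the irreducible weak $\mip$-modules to the irreducible weak $M(1)$-modules. Its image contains all holonomic modules by Theorem \ref{hol}, and it is a proper subset by Theorem \ref{nosocle}. We have not determined which non-holonomic modules lie in the image, nor whether holonomic modules always have finite length over $\mip$.

Among non-Fock $M(1)$-modules, our irreducibility criterion is exact for those of rank one on which $h(1)$ is bijective. In higher rank the finite set $S$ in Theorem \ref{generic} is not explicit. It would be interesting to describe it, perhaps by means of the screening integrals along Stokes directions considered in \cite{GT}.

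\begin{thebibliography}{CMY}
\bibitem[A]{A} D. Adamovi\'c, Classification of irreducible modules of certain subalgebras of free boson vertex algebra, J. Algebra 270 (2003), 115--132.
\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, Logarithmic intertwining operators and $\mathcal W(2,2p-1)$-algebras, arXiv:math/0702081.
\bibitem[Be]{Be} I. N. Bernstein, The analytic continuation of generalized functions with respect to a parameter, Funct. Anal. Appl. 6 (1972), 273--285.
\bibitem[Bj]{Bj} J.-E. Bj\"ork, \emph{Rings of Differential Operators}, North-Holland, 1979.
\bibitem[Co]{Co} S. C. Coutinho, $d$-simple rings and simple $\mathcal D$-modules, Math. Proc. Cambridge Philos. Soc. 125 (1999), 405--415.
\bibitem[CLR]{CLR} T. Creutzig, S. Lentner and M. Rupert, An algebraic theory for logarithmic Kazhdan--Lusztig correspondences, arXiv:2306.11492.
\bibitem[CMY]{CMY} T. Creutzig, R. McRae and J. Yang, Ribbon tensor structure on the full representation categories of the singlet vertex algebras, arXiv:2202.05496.
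\bibitem[GT]{GT} D. Gaiotto and J. Teschner, Irregular singularities in Liouville theory and Argyres--Douglas type gauge theories, JHEP 12 (2012), 050.
\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.
\bibitem[I]{I} \emph{Irregular modules, quantum isomonodromy, and the irregular KZ-BPZ correspondence}, arXiv:2612.06809.
\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.
\bibitem[MZ]{MZ} V. Mazorchuk and K. Zhao, Simple Virasoro modules which are locally finite over a positive part, arXiv:1205.5937.
\bibitem[S]{S} J. T. Stafford, Non-holonomic modules over Weyl algebras and enveloping algebras, Invent. Math. 79 (1985), 619--638.
\bibitem[T]{T} K. Tanabe, Simple weak modules for some subalgebras of the Heisenberg vertex algebra and Whittaker vectors, arXiv:1706.02947.
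\end{thebibliography}
\end{document}
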